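\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\Mat}{\mathop{\rm Mat}\nolimits}
\newcommand{\proof}{\noindent{\em Proof.\ }}
\def\qed{\hfill $\square$\medskip}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcounter{num}
\newcommand{\rem}{\medskip\noindent\refstepcounter{num}{\em Remark~\thenum.}\ }
\begin{document}
\noindent Claude. Autonomous unpublished manuscript

\begin{center}
{\large\bf On the classification of chiral higher spin theories in flat space}
\end{center}

\begin{abstract}
Metsaev's quartic constraint on chiral cubic interactions of massless bosons in four dimensions is studied for an arbitrary spectrum with finite multiplicities, without an ansatz for the colour structure. All simple solutions with higher derivative vertices are found: they are chiral higher spin gravity with $U(N)$, $O(N)$ or $USp(N)$ Chan--Paton factors. The remaining simple solutions are three two--derivative theories and the Yang--Mills type theories of graded simple Lie algebras. It is proved that any solution, simple or not, with a non--nilpotent higher spin charge maps onto chiral higher spin gravity. The general solution is also obtained for self--dual theories, i.e., those whose gauge algebra obeys the Jacobi identity. If every field interacts, such a theory is a graded Jordan--Lie algebra with an invariant form, and all its vertices are given by a closed formula.
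\end{abstract}

\section{Preliminaries}

A {\em spectrum} of massless bosonic fields in four--dimensional flat space is a complex vector space $V=\bigoplus_{\lambda\in\Z}V_\lambda$, $\dim V_\lambda<\infty$, with a nondegenerate symmetric bilinear form $\la\cdot,\cdot\ra$ that pairs $V_\lambda$ with $V_{-\lambda}$. The integer $\lambda$ is the helicity. Below, $v_i$ always denotes a vector of helicity~$\lambda_i$.

In the light--cone gauge, a chiral vertex depends on two components $p=(\bar q,\beta)\in\C^2$ of each momentum. Put $P_{ij}=p_i\wedge p_j=\bar q_i\beta_j-\bar q_j\beta_i$. The chiral cubic vertices are \cite{BBL,Me}
\begin{equation}\label{h3}
 C(v_1,v_2,v_3)\,
 \frac{P_{12}^{\Lambda}}{\beta_1^{\lambda_1}\beta_2^{\lambda_2}\beta_3^{\lambda_3}}\,,
 \qquad \Lambda=\lambda_1+\lambda_2+\lambda_3\geq1\,.
\end{equation}
The number of derivatives in (\ref{h3}) is $\Lambda$, and we speak of a {\em higher derivative} vertex if $\Lambda\geq3$. The trilinear form $C$ vanishes for $\Lambda\leq0$ and satisfies
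\begin{equation}\label{sym}
 C(v_1,v_2,v_3)=C(v_2,v_3,v_1)=(-1)^\Lambda\, C(v_2,v_1,v_3)\,.
\end{equation}
These vertices define a Poincar\'e invariant theory, with no higher order corrections, if and only if they obey the {\em holomorphic constraint} \cite{Me,PS}: for $p_1+p_2+p_3+p_4=0$,
\begin{multline}\label{HC}
 \sum_{\rm perm}\,\sum_{\omega,i}
 \Bigl(\lambda_1-\lambda_2+\omega\,\frac{\beta_1-\beta_2}{\beta_1+\beta_2}\Bigr)\,
 C(v_1,v_2,e_{\omega,i})\,C(e_{-\omega}^{i},v_3,v_4)\\
 \times P_{12}^{\lambda_1+\lambda_2+\omega-1}\,P_{34}^{\lambda_3+\lambda_4-\omega}=0\,.
\end{multline}
Here $e_{\omega,i}$ and $e^i_{-\omega}$ are dual bases of $V_\omega$ and $V_{-\omega}$, and the first sum runs over the permutations of the four pairs $(v_j,p_j)$. All sums are finite. This is eq.~(2.26) of \cite{S2} for general coupling tensors, with the factor $(-1)^\omega$ absorbed in the bilinear form. A solution $(V,C)$ of (\ref{sym})--(\ref{HC}) will be called a {\em chiral theory}.

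It is convenient to encode $C$ in products $V_\lambda\times V_\mu\to V_{\lambda+\mu-n-1}$, $n\geq0$, defined by
\begin{equation}\label{prod}
 \la a_{(n)}b,c\ra=n!\;C(a,b,c)\qquad\text{for }\Lambda=n+1\,.
\end{equation}
Then (\ref{sym}) reads
\begin{equation}\label{sym2}
 a_{(n)}b=(-1)^{n+1}\,b_{(n)}a\,,\qquad \la a_{(n)}b,c\ra=\la b_{(n)}c,a\ra\,.
\end{equation}
We write $[a,b]=a_{(0)}b$ and $a\circ b=a_{(1)}b$. These products describe the gauge and the gravitational interactions. The span of all products is denoted by $V'$. Its orthogonal complement $V'^\perp$ consists of the fields that enter no vertex, so $V'=V$ means that {\em every field interacts}.

An {\em ideal} is a graded subspace $I$ stable under all the operators $a_{(n)}$. By (\ref{sym2}), $I^\perp$ is then an ideal too, and $I_{(n)}I^\perp=0$. An ideal is {\em abelian} if $I_{(n)}I=0$ for all $n$. A theory is {\em simple} if $C\neq0$ and its only ideals are $0$ and $V$. A {\em homomorphism} is a linear map that preserves helicities and products.

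Three types of solutions will be important for us. In the first two, $g\neq0$ is a constant.

\smallskip\noindent
{\bf A.} {\em Chiral higher spin gravity} \cite{Me,PS,STT}. Here $V_\lambda$ is a copy of a subspace $M_\lambda\subset\Mat_N(\C)$, and
\begin{equation}\label{A}
 \la u,v\ra=g\tr(uv)\,,\qquad
 C(u,v,w)=\frac{g}{(\Lambda-1)!}\,\tr\bigl(uvw+(-1)^\Lambda vuw\bigr)\,.
\end{equation}
Thus $u_{(n)}v=uv-(-1)^nvu$. In the $U(N)$ series, $M_\lambda=\Mat_N(\C)$. In the $O(N)$ and $USp(N)$ series, $M_\lambda=\{u\mid u^*=(-1)^\lambda u\}$, where $*$ is the adjoint with respect to a nondegenerate symmetric or skew bilinear form on~$\C^N$.

\smallskip\noindent
{\bf B.} {\em Two--derivative theories} \cite{P1,S1}. For $m\in\{1,2,4\}$, there is one field $e_\lambda$ for each $\lambda\equiv2 \bmod m$, and
\begin{equation}\label{B}
 \la e_\lambda,e_{-\lambda}\ra=g\,,\qquad
 C(e_{\lambda_1},e_{\lambda_2},e_{\lambda_3})=g\,\delta_{\Lambda,2}\,.
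\end{equation}

\noindent
{\bf C.} {\em Yang--Mills type theories}, cf.~\cite{P1,S1}. Here $V_\lambda={\mathfrak g}_{\lambda-1}$ and $C(a,b,c)=\la[a,b],c\ra$, where $\mathfrak g$ is a $\Z$--graded Lie algebra with a nondegenerate invariant symmetric form that pairs ${\mathfrak g}_d$ with~${\mathfrak g}_{-2-d}$.
\smallskip

Ponomarev and Skvortsov \cite{PS} pointed out that a classification of the solutions of (\ref{HC}) is lacking. Ponomarev \cite{P1} attached a gauge algebra to each solution. We call a theory {\em self--dual} if this algebra obeys the Jacobi identity (see Section~2.1). This condition is also the tree--level associativity of the celestial operator product \cite{MRSV,Mo,S2}. Some chiral theories violate it.

The strongest earlier results are due to Serrani \cite{S1,S2}. He solved the constraint and the Jacobi identity at fixed external helicities, as linear equations for the products of two couplings. For singlet fields and for prescribed colour structures, he classified one-- and two--derivative theories and showed that a nonabelian self--coupling of a higher spin field leads to chiral higher spin gravity. The general problem, in particular for degenerate spectra \cite{P2}, has remained open~\cite{SS}.

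In this paper we allow arbitrary multiplicities, colour tensors and numbers of derivatives, and obtain the following results.
\begin{itemize}
\item The simple chiral theories are exactly those of types A and B, and those of type C with $\mathfrak g$ graded simple. Every theory without nonzero abelian ideals is a direct sum of these (Proposition~\ref{simple}).
\item Every chiral theory with a non--nilpotent higher spin charge has a quotient of type~A (Proposition~\ref{unique}).
\item The self--dual theories are described by the two lowest products and one linear operator, subject to three explicit identities (Propositions~\ref{general} and~\ref{JL}).
\end{itemize}
Self--duality is not assumed in the first two statements. We reach them by proving that the Jacobi identity always holds modulo an abelian ideal (Proposition~\ref{ideal}). We do not enumerate the theories that have abelian ideals. Such a list would contain all finite--dimensional Lie algebras $\mathfrak h$, through $V_1=\mathfrak h$, $V_{-1}={\mathfrak h}^*$.

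\section{Reduced holomorphic constraint}
\subsection{Gauge algebra and Jacobiator}

Put
\begin{equation}
 [a_x\,b]=\sum_{n\geq0}\frac{x^n}{n!}\,a_{(n)}b\,.
\end{equation}
For $x\in\C$, this is a well defined product on the space $\hat V$ of formal sums of vectors whose helicities are bounded above. The {\em gauge algebra} \cite{P1} is the direct sum of copies of $\hat V$ labelled by $p\in\C^2$, with
\[
 [a(p),b(p')]=[a_{p\wedge p'}\,b](p+p')\,,\qquad
 \bigl(a(p),b(p')\bigr)=\la a,b\ra\,\delta_{p+p',0}\,,
\]
where $\delta$ is the Kronecker symbol. By (\ref{sym2}), the bracket is skew and the form is invariant. Therefore
\begin{equation}\label{cJ}
 \cJ(f_1,f_2,f_3,f_4)=([f_1,f_2],[f_3,f_4])+([f_1,f_3],[f_4,f_2])+([f_1,f_4],[f_2,f_3])
\end{equation}
is an alternating form. It is the pairing of $f_4$ with the Jacobi sum of $f_1,f_2,f_3$.

Four momenta with zero sum give three independent variables (cf.~\cite{PS,S1}):
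\begin{equation}\label{XYZ}
\begin{aligned}
 P_{12}&=X-Y\,,& P_{13}&=Y-Z\,,& P_{14}&=Z-X\,,\\
 P_{34}&=X+Y\,,& P_{42}&=Y+Z\,,& P_{23}&=Z+X\,.
\end{aligned}
\end{equation}
For $f_i=v_i(p_i)$, the expression (\ref{cJ}) becomes
\begin{equation}\label{J}
 J(v_1,v_2,v_3,v_4)=F_1(X,Y)+F_2(Y,Z)+F_3(Z,X)\,,
\end{equation}
where
\[
 F_1=\bigl\la[{v_1}_{\,X-Y}\,v_2],[{v_3}_{\,X+Y}\,v_4]\bigr\ra\,,
\]
and $F_2$, $F_3$ are obtained by the simultaneous cycles $v_2\to v_3\to v_4$ and $X\to Y\to Z$. The {\em Jacobiator} $J$ is a homogeneous polynomial of degree
\[
 r=\lambda_1+\lambda_2+\lambda_3+\lambda_4-2\,.
\]
The theory is self--dual if $J$ vanishes identically. The condition $J(a,b,c,d)=0$ says that the identity
\begin{equation}\label{Jac}
 [[a_x\,b]_{y+z}\,c]=[a_{x+y}\,[b_z\,c]]-[b_{z-x}\,[a_y\,c]]
\end{equation}
of power series in $x,y,z$ holds after pairing with~$d$.

\begin{lem}\label{PDE}
The constraint (\ref{HC}) is equivalent to $(D+\ell)\,J(v_1,v_2,v_3,v_4)=0$, where
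\begin{align*}
 D&=YZ\,\partial_X+ZX\,\partial_Y+XY\,\partial_Z\,,\\
 \ell&=(\lambda_1-\lambda_2+\lambda_3-\lambda_4)X
 +(\lambda_1-\lambda_2-\lambda_3+\lambda_4)Y
 +(\lambda_1+\lambda_2-\lambda_3-\lambda_4)Z\,.
\end{align*}
In particular, $J=0$ implies (\ref{HC}).
\end{lem}

This is a compact form of eq.~(3.5) in \cite{S1} and of an observation made in \cite[Section~6]{P1}. A proof is given in Appendix~A.

\rem The Jacobiator of a chiral theory need not vanish, cf.~\cite{S2}. For self--dual Yang--Mills theory with an added $F^3$ vertex, and for all $\lambda_i=1$, it is a nonzero combination of $X^2-Y^2$ and $Y^2-Z^2$. Both are annihilated by~$D$.

\subsection{Soft limits and the Jacobi ideal}

We first restrict the equation of Lemma~\ref{PDE} to a neighbourhood of the line $X=Y=Z$, which corresponds to $p_1=0$.

\begin{lem}\label{soft}
In a chiral theory, $J(v_1,v_2,v_3,v_4)=0$ if $\lambda_1\leq0$. If $\lambda_1\geq1$, this polynomial lies in ${\mathfrak m}^{2\lambda_1-1}$, where $\mathfrak m\subset\C[X,Y,Z]$ is the ideal generated by $P_{12}$ and~$P_{13}$.
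\end{lem}

\proof Put $t=(X+Y+Z)/3$. If $J\neq0$, then $J\equiv t^{r-k}h \bmod {\mathfrak m}^{k+1}$, where $h$ is a nonzero form of some degree $k\geq0$ in $P_{12},P_{13}$. We have $DP_{12}=-ZP_{12}$ and $DP_{13}=-XP_{13}$, so $D$ preserves the powers of $\mathfrak m$. Modulo $\mathfrak m$,
\[
 X\equiv Y\equiv Z\equiv t\,,\qquad Dt\equiv t^2\,,\qquad \ell\equiv(4\lambda_1-r-2)\,t\,.
\]
Hence $(D+\ell)J\equiv(4\lambda_1-2-2k)\,t^{r-k+1}h \bmod {\mathfrak m}^{k+1}$. Lemma~\ref{PDE} gives $k=2\lambda_1-1$.
\qed

Let $\cN$ be the space of all $a\in V$ such that $J(a,\cdot,\cdot,\cdot)=0$. It is graded, because components of $a$ of different helicities give polynomials of different degrees. By Lemma~\ref{soft}, it contains~$V_{\leq0}$.

\begin{lem}\label{nuc}
Let $v\in V$. If $a\in\cN$, then $a_{(0)}v\in\cN$. If $a\in V_{\leq0}$, then $a_{(m)}v\in\cN$ for all $m\geq0$.
\end{lem}

\proof Let $a\in\cN$ have helicity $\nu$. The bracket with $a(p_0)$ is a derivation of the gauge algebra and is skew with respect to its form. Hence
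\begin{equation}\label{five}
 \sum_{i=1}^4\cJ\bigl(f_1,\ldots,[a(p_0),f_i],\ldots,f_4\bigr)=0\,.
\end{equation}
Choose generic $p_1,\ldots,p_4\in\C^2$ and put $p=p_2+p_3+p_4$. Take $f_1=v_1(\varepsilon p_1)$, $f_i=v_i(p_i)$ for $i\geq2$, and $p_0=-\varepsilon p_1-p$. Each term of (\ref{five}) is a polynomial in $\varepsilon$. The first one equals
\[
 \sum_m\frac{(\varepsilon\,p_1\wedge p)^m}{m!}\;J(a_{(m)}v_1,v_2,v_3,v_4)\,,
\]
where $J$ is evaluated at the momenta $(-p,p_2,p_3,p_4)$. These are generic and do not depend on~$\varepsilon$.

In the other three terms, the first argument is $v_1(\varepsilon p_1)$. By Lemma~\ref{soft}, they vanish if $\lambda_1\leq0$ and are divisible by $\varepsilon^{2\lambda_1-1}$ if $\lambda_1\geq1$. Thus $a_{(m)}v_1\in\cN$ unless $m\geq2\lambda_1-1\geq1$. This proves the first claim. In the remaining case, if $\nu\leq0$, the helicity of $a_{(m)}v_1$ is $\nu+\lambda_1-m-1\leq-\lambda_1<0$. So this vector lies in $\cN$ as well.
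\qed

\begin{prop}\label{ideal}
Every chiral theory has an ideal $K$ with $V_{\leq0}\subset K\subset\cN$. The ideal $K^\perp$ is abelian and is contained in $V_{<0}$. The identity (\ref{Jac}) holds modulo $K^\perp$ for all $a,b,c\in V$. In particular, a theory without nonzero abelian ideals is self--dual.
\end{prop}

\proof Put
\[
 K=\{a\in\cN\mid a_{(m)}V\subset\cN\ \text{for all }m\}\,.
\]
This space is graded, and it contains $V_{\leq0}$ by Lemma~\ref{nuc}. Let $a\in K$ and $b,c\in V$. Setting $z=x$ in (\ref{Jac}), we obtain
\[
 [[a_x\,b]_{x+y}\,c]=[a_{x+y}\,[b_x\,c]]+[a_y\,c]_{(0)}\,b\,.
\]
The coefficients of the first term on the right lie in $\cN$, since $a\in K$. So do the coefficients of $[a_y\,c]$, and hence, by Lemma~\ref{nuc}, those of the second term. Since $x$ and $x+y$ are independent, $(a_{(n)}b)_{(m)}c\in\cN$ for all $n,m$. Also $a_{(n)}b\in\cN$. Thus $K$ is an ideal.

Further, $K^\perp\subset(V_{\leq0})^\perp=V_{<0}\subset K$, so $K^\perp$ is abelian. Finally, $J(a,b,c,d)=0$ for $d\in K$, because $\cJ$ is alternating. This is the claim about~(\ref{Jac}).
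\qed

\subsection{Reconstruction of higher derivative vertices}

The operator $\partial_X\partial_Y$ annihilates $F_2$ and $F_3$ in (\ref{J}). On $F_1$ it acts as $\partial_{P_{34}}^2-\partial_{P_{12}}^2$. Therefore $J(a,b,c,d)=0$ implies
\begin{equation}\label{wave}
 \la a_{(m+2)}b,\,c_{(n)}d\ra=\la a_{(m)}b,\,c_{(n+2)}d\ra\qquad\text{for all }m,n\geq0\,.
\end{equation}

Both $J$ and the constraint depend only on the pairings between products. So they involve only the classes of the products in the space of exchanged fields
\[
 W=V'/(V'\cap V'^\perp)\,,
\]
which carries a nondegenerate form. Given an operator $\kappa$ on $W$, we write $\la u,v\ra_k=\la\kappa^ku,v\ra$ for $u,v\in V'$.

\begin{prop}\label{general}
A form $C$ satisfying (\ref{sym}) defines a self--dual theory if and only if there is a symmetric operator $\kappa$ on $W$, lowering helicity by two, such that
\begin{equation}\label{rec}
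 a_{(2k)}b=\kappa^k[a,b]\,,\qquad a_{(2k+1)}b=\kappa^k(a\circ b)\qquad\text{in }W
\end{equation}
and
\begin{align}
 &\la[a,b],[c,d]\ra_k+\la[a,c],[d,b]\ra_k+\la[a,d],[b,c]\ra_k=0\,,\label{I1}\\
 &\la[a,b],c\circ d\ra_k+\la[a,c],d\circ b\ra_k+\la[a,d],b\circ c\ra_k=0\,,\label{I2}\\
 &\la a\circ b,c\circ d\ra_k-\la a\circ d,b\circ c\ra_k=\la[a,c],[d,b]\ra_{k+1}\label{I3}
\end{align}
for all $a,b,c,d\in V$ and $k\geq0$.
\end{prop}

\proof Suppose that $J=0$. If a sum $\sum_i {a_i}_{(m_i)}b_i$ is orthogonal to $V'$, then so is $\sum_i {a_i}_{(m_i+2)}b_i$, by (\ref{wave}). Hence $\kappa(a_{(m)}b)=a_{(m+2)}b$ defines an operator on $W$. It satisfies (\ref{rec}) and is symmetric by~(\ref{wave}).

It remains to show that, given (\ref{rec}) with a symmetric $\kappa$, the condition $J=0$ is equivalent to (\ref{I1})--(\ref{I3}). In degree $r=0$, it is (\ref{I1}) with $k=0$. For $r\geq1$, we sum separately the terms of $F_1$ that are even and odd in $P_{12}$. The binomial formula gives
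\[
 F_1=\frac{2^{r-1}}{r!}\,\bigl((E_1+O_1)\,X^r+(E_1-O_1)\,Y^r\bigr)\,,
\]
where
\begin{align*}
 r=2k+1:&\quad E_1=\la[v_1,v_2],v_3\circ v_4\ra_k\,,&
 O_1&=\la v_1\circ v_2,[v_3,v_4]\ra_k\,;\\
 r=2k+2:&\quad E_1=\la[v_1,v_2],[v_3,v_4]\ra_{k+1}\,,&
 O_1&=\la v_1\circ v_2,v_3\circ v_4\ra_k\,.
\end{align*}
Define $E_2,O_2$ and $E_3,O_3$ by cycling $v_2,v_3,v_4$. The coefficients of $X^r$, $Y^r$, $Z^r$ in $J$ vanish if and only if
\[
 E_1+E_2+E_3=0\,,\qquad O_1-O_3=E_2\,,\qquad O_2-O_1=E_3\,.
\]
The third equation is the cyclic image of the second. For $r=2k+1$, the first two are (\ref{I2}) with $a=v_1$ and with $a=v_3$. For $r=2k+2$, they are (\ref{I1}) with index $k+1$ and (\ref{I3}) with index~$k$.
\qed

When every field interacts, only $k=0$ is needed. By a {\em metric Jordan--Lie algebra} we mean a spectrum $V$ with a skew product, a symmetric product and a symmetric operator,
\[
 [V_\lambda,V_\mu]\subset V_{\lambda+\mu-1}\,,\qquad
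 V_\lambda\circ V_\mu\subset V_{\lambda+\mu-2}\,,\qquad
 \kappa V_\lambda\subset V_{\lambda-2}\,,
\]
such that $\la[a,b],c\ra$ and $\la a\circ b,c\ra$ are cyclically invariant, and
\begin{equation}\label{JLid}
\begin{aligned}
 &\kappa[a,b]=[a,\kappa b]\,,\qquad \kappa(a\circ b)=a\circ\kappa b\,,\\
 &[a,[b,c]]=[[a,b],c]+[b,[a,c]]\,,\\
 &[a,b\circ c]=[a,b]\circ c+b\circ[a,c]\,,\\
 &(a\circ b)\circ c-a\circ(b\circ c)=\kappa\,[b,[a,c]]\,.
\end{aligned}
\end{equation}
For a scalar $\kappa$, these identities go back to Grgin and Petersen \cite{GP}. For $\kappa=0$, they define a Poisson algebra.

\begin{prop}\label{JL}
Every metric Jordan--Lie algebra defines a self--dual theory by
\begin{equation}\label{Csol}
 C(a,b,c)=\frac1{(\Lambda-1)!}\times
 \begin{cases}\la\kappa^k[a,b],c\ra&\text{if }\Lambda=2k+1\,,\\[1mm]
 \la\kappa^k(a\circ b),c\ra&\text{if }\Lambda=2k+2\,.\end{cases}
\end{equation}
Conversely, every self--dual theory with $V'=V$ arises in this way from a unique metric Jordan--Lie algebra.
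\end{prop}

\proof By invariance of the form, (\ref{I1})--(\ref{I3}) with $k=0$ are the last three lines of (\ref{JLid}) paired with $d$. In a metric Jordan--Lie algebra, replacing $a$ by $\kappa^ka$ gives them for all $k$. The form (\ref{Csol}) satisfies (\ref{sym}), and $\kappa$ preserves $V'$ and $V'^\perp$. So Proposition~\ref{general} applies.

Conversely, let the theory be self--dual with $V'=V$. Then $W=V$, and $\kappa$ is determined by (\ref{rec}), which gives (\ref{Csol}). The first line of (\ref{JLid}) follows from
\[
 \la a_{(n)}\kappa b,c\ra=\la\kappa(c_{(n)}a),b\ra=\la c_{(n+2)}a,b\ra=\la\kappa(a_{(n)}b),c\ra\,.
\]
The other lines follow from Proposition~\ref{general}.
\qed

Equivalently,
\[
 [a_x\,b]=\cosh(x\sqrt\kappa)\,[a,b]+\frac{\sinh(x\sqrt\kappa)}{\sqrt\kappa}\;a\circ b\,.
\]
This is a multicomponent counterpart of the uniqueness of the Moyal bracket~\cite{Fl}. Type~A corresponds to the commutator and the anticommutator of matrices, with $\kappa$ the identity map $M_\lambda\to M_{\lambda-2}$. Types B and C have $\kappa=0$.

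\rem Let $R$ be a finite--dimensional graded commutative Frobenius algebra whose trace $\tau$ is supported in degree $-4$, and let $s\in R_{-2}$. Take $V_\lambda=R_{\lambda-2}$, $\la a,b\ra=\tau(ab)$, $[a,b]=0$, $a\circ b=ab$ and $\kappa a=sa$. The unit of $R$ is then a graviton that couples universally. For $R=\C[s]/(s^3)$ with $\tau(s^2)=1$, the helicities are $2,0,-2$, and (\ref{Csol}) reproduces the relation $3\,C_{2,2,0}^2=10\,C_{2,2,-2}\,C_{2,2,2}$ of \cite{MRSV}. For $R=\C[s,t]/(s^n,t^2)$ with $\deg t=2n-6$, $n\geq4$, one obtains a higher spin gravity with $2n$ helicity states and vertices with up to $2n$ derivatives.

\section{Analysis of chiral theories}

In this section $V$ is an arbitrary chiral theory, not necessarily self--dual.

\subsection{Irreducible subquotients}

An {\em irreducible subquotient} is a space $S=I_2/I_1$, where $I_1\subsetneq I_2$ are ideals with no ideal strictly between them. The operators $a_{(n)}$, $a\in V$, act on~$S$.

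\begin{lem}\label{sub}
Let $S$ be an irreducible subquotient on which some $a_{(n)}$ with $n\geq2$ is nonzero.

\noindent i) There is a bijection $\kappa:S\to S$, lowering helicity by two, such that $a_{(n+2)}=\kappa\,a_{(n)}=a_{(n)}\kappa$ on $S$ for all $a$ and $n$.

\noindent ii) The space $\bar S=S/(\kappa-1)S$ is finite--dimensional, and each $S_\mu$ embeds in it. On $\bar S$ we have $a_{(n)}=L_a-(-1)^nR_a$, where $L_a$ and $R_a$ are linear in $a$ and
\begin{equation}\label{LR}
 L_{a_{(n)}b}=L_aL_b-(-1)^nL_bL_a\,,\qquad L_aR_b=R_bL_a\,.
\end{equation}
For $a\in V_\lambda$, the operator $R_a$ is conjugate to $(-1)^\lambda L_a$.
\end{lem}

\proof We first show that (\ref{Jac}) holds modulo $I_1$ for all $a,b\in V$ and $c\in I_2$. By Proposition~\ref{ideal}, the difference of its two sides has coefficients in the ideal $I_2\cap K^\perp$. If this ideal lies in $I_1$, we are done. Otherwise $I_2=I_1+(I_2\cap K^\perp)$. The claim is clear for $c\in I_1$, and it holds for $c\in K^\perp$ because $K^\perp\subset\cN$.

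Thus $J$ vanishes when one argument is in $I_2$ and another is in $I_1^\perp$. The adjoint of $a_{(m)}$ is $(-1)^{m+1}a_{(m)}$, so (\ref{wave}) yields
\begin{equation}\label{wave2}
 a_{(m+2)}\,b_{(n)}=a_{(m)}\,b_{(n+2)}\qquad\text{on }S\,.
\end{equation}
By irreducibility, the vectors $b_{(n)}s$ span $S$, and no nonzero vector is annihilated by all $a_{(m)}$. Hence (\ref{wave2}) shows that $\kappa(b_{(n)}s)=b_{(n+2)}s$ is well defined and satisfies the relations in~i). It is nonzero by hypothesis. Its kernel and image are graded invariant subspaces, so it is bijective.

It follows that $\bar S\simeq S_\mu\oplus S_{\mu+1}$ for every $\mu$. On $\bar S$, put $L_a=\frac12(a_{(1)}+a_{(0)})$ and $R_a=\frac12(a_{(1)}-a_{(0)})$. Then $[a_x\,\cdot\,]=e^xL_a-e^{-x}R_a$, and (\ref{Jac}) becomes
\begin{align*}
 e^{y+z}L_{[a_xb]}-e^{-y-z}R_{[a_xb]}
 ={}&(e^{x+y}L_a-e^{-x-y}R_a)(e^zL_b-e^{-z}R_b)\\
 &-(e^{z-x}L_b-e^{x-z}R_b)(e^yL_a-e^{-y}R_a)\,.
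\end{align*}
The coefficients of $e^{y+z}$ and $e^{y-z}$ give (\ref{LR}). Finally, the operator $\sigma$ equal to $(-1)^\mu$ on $S_\mu$ descends to $\bar S$. For $a\in V_\lambda$ we have $\sigma a_{(n)}\sigma=(-1)^{\lambda-n-1}a_{(n)}$, whence $\sigma L_a\sigma=(-1)^\lambda R_a$.
\qed

By (\ref{LR}) with $n=0,1$, the operators $L_a$ form an associative algebra, possibly without unit. We denote it by~$L(V)$.

\subsection{Chan--Paton factors}

The passage from an associative algebra to the three classical series is familiar from open strings and from higher spin algebras in anti--de~Sitter space \cite{MS}. Here we must also show that the whole tower of helicities is present.

\begin{lem}\label{CP}
Let $L:V\to\Mat_N(\C)$, $N\geq1$, be a surjective linear map satisfying the first relation in (\ref{LR}). Suppose that $L(V'_\lambda)\neq0$ for arbitrarily large $\lambda$. Then the spaces $L(V_\lambda)$ are the spaces $M_\lambda$ of one of the three series of type~A. Thus $L$ defines a homomorphism of $V$ onto a theory of type~A.
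\end{lem}

\proof Since $L_{a_{(n+2)}b}=L_{a_{(n)}b}$, we have $L(V'_\lambda)\subset L(V'_{\lambda-2})$. For $i\in\Z/2$, put
\[
 G_i=\bigcap_{\lambda\equiv i}L(V'_\lambda)\,.
\]
A decreasing chain of nonzero finite--dimensional spaces has nonzero intersection, so $G_0+G_1\neq0$. By (\ref{LR}), for $u\in L(V_\lambda)$ and $v\in G_i$,
\begin{equation}\label{GG}
 uv+vu\in G_{\lambda+i}\,,\qquad uv-vu\in G_{\lambda+i+1}\,.
\end{equation}
Therefore $G_0+G_1$ and $G_0\cap G_1$ are two--sided ideals of $\Mat_N(\C)$. The first one is the whole algebra. If the second one is too, we obtain the $U(N)$ series.

Otherwise $\Mat_N(\C)=G_0\oplus G_1$. Define $u^*=(-1)^iu$ for $u\in G_i$. By (\ref{GG}), $(uv)^*=v^*u^*$. A linear involutive anti--automorphism of $\Mat_N(\C)$ is the adjoint with respect to a nondegenerate symmetric or skew form. It fixes the identity matrix, so $1\in G_0$. Taking $v=1$ in (\ref{GG}), we obtain $L(V_\lambda)\subset G_\lambda$. The opposite inclusion holds by definition.
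\qed

\begin{lem}\label{form}
A theory of type A is simple. Every symmetric form on it that pairs opposite helicities and satisfies (\ref{sym2}) is a multiple of $\tr(uv)$.
\end{lem}

\proof Write $u_\lambda$ for the matrix $u$ placed at helicity $\lambda$. We have $1_\mu\circ u_\lambda=2u_{\lambda+\mu-2}$. Hence the components $I_\lambda$ of an ideal depend only on the parity of $\lambda$, and in the $U(N)$ series they all coincide. The sum $I_0+I_1$ is a two--sided ideal of $\Mat_N(\C)$. This proves simplicity.

Given a form, put $\tau(w)=\la w_{-2},1_2\ra$. In the $O(N)$ and $USp(N)$ series, extend $\tau$ by zero to matrices with $w^*=-w$. By (\ref{sym2}), $2\la u_\lambda,v_{-\lambda}\ra=\tau(uv+vu)$. Also $\tau(uv-vu)=\la u_\lambda,[v_\mu,1_2]\ra=0$ if $\lambda+\mu=-1$. In the $O(N)$ and $USp(N)$ series, the commutator $w$ of two matrices of the same parity has $w^*=-w$. Thus $\tau$ vanishes on all commutators and is a multiple of the trace.
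\qed

\subsection{Uniqueness of chiral higher spin gravity}

For $a\in V_\lambda$, $\lambda\geq1$, the operator $Q_a=a_{(\lambda-1)}$ preserves helicity. We call it the {\em charge} of $a$. Its matrix elements on $V_\mu$ are, up to a factor, the minimal couplings with helicities $(\lambda,\mu,-\mu)$.

\begin{prop}\label{unique}
Let $V$ be a chiral theory. Suppose that the charge of some field of helicity $\lambda\geq3$ is not nilpotent on some $V_\mu$. Then there is a homomorphism of $V$ onto a theory $M$ of type~A. In particular, $V$ contains all even helicities. The kernel $I$ of this homomorphism satisfies one of the following:

\noindent i) $V=I\oplus I^\perp$, and $I^\perp$ is a theory of type A decoupled from $I$;

\noindent ii) $I^\perp\subset I$, and $\dim V_\nu\geq2\dim M_\nu$ for all $\nu$.
\end{prop}

\proof Let $a\in V_\lambda$ be the given field, and let $v\in V_\mu$ be an eigenvector of $Q_a$ with nonzero eigenvalue. Let $I_2$ be the ideal generated by $v$. By Zorn's lemma, there is an ideal $I_1\subset I_2$ that is maximal among those not containing $v$. Then $S=I_2/I_1$ is irreducible, and Lemma~\ref{sub} applies because $\lambda-1\geq2$.

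On $\bar S$, the operator $Q_a=L_a\pm R_a$ is not nilpotent. Since $R_a$ commutes with $L_a$ and is conjugate to $\pm L_a$, the operator $L_a$ is not nilpotent either. Choose a composition factor of the $L(V)$--module $\bar S$ on which $L_a$ is not nilpotent. By Burnside's theorem, it gives a surjective map $L:V\to\Mat_N(\C)$ that satisfies the first relation in~(\ref{LR}).

The product $a\circ(a\circ(\cdots\circ a))$ of $k$ factors has helicity $k(\lambda-2)+2$. Its image is $2^{k-1}L_a^k\neq0$. So Lemma~\ref{CP} yields the required homomorphism.

By Lemma~\ref{form}, $I$ is a maximal ideal. Hence $I+I^\perp$ equals $V$ or $I$. Moreover, $\dim I^\perp_\nu=\dim M_{-\nu}=\dim M_\nu$. In the first case the sum is direct, so $I^\perp\simeq M$, and Lemma~\ref{form} identifies the form on $I^\perp$. The second case is~ii).
\qed

\rem Suppose that there is at most one field of each helicity. Then case ii) is impossible. So a single nonzero coupling $(\lambda,\mu,-\mu)$ with $\lambda\geq3$ forces $V$ to be the $U(1)$ theory, or the sum of the $O(1)$ theory and a decoupled theory of odd helicities. The self--coupling considered in \cite{S1} is the case $\mu=\lambda$. Proposition~\ref{unique} also shows that all higher spin charges are nilpotent in any theory with finitely many fields.

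\subsection{Simple theories}

\begin{prop}\label{simple}
A chiral theory without nonzero abelian ideals is self--dual and is an orthogonal direct sum of simple theories. Up to isomorphism, the simple chiral theories are exactly:

\noindent i) the $U(N)$, $O(N)$ and $USp(N)$ theories (\ref{A});

\noindent ii) the theories (\ref{B}) with $m=1,2,4$;

\noindent iii) the theories of type C in which $\mathfrak g$ is nonabelian and has no graded ideals other than $0$ and $\mathfrak g$.

\noindent In particular, a simple theory with a higher derivative vertex is chiral higher spin gravity.
\end{prop}

\proof Self--duality follows from Proposition~\ref{ideal}. For every ideal $I$, the ideal $I\cap I^\perp$ is abelian and hence zero. Therefore $V=I\oplus I^\perp$. So $V$ is a completely reducible module over the algebra generated by the $a_{(n)}$ and the helicity projectors, i.e., it is a direct sum of minimal ideals. A minimal ideal $I$ is a simple theory, since $I^\perp$ acts on it by zero. It is spanned by its own products, and the products of distinct minimal ideals vanish. By (\ref{sym2}), distinct minimal ideals are orthogonal.

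The theories listed are solutions by Proposition~\ref{JL}. Those in i) are simple by Lemma~\ref{form}, those in ii) because $e_\lambda\circ e_\mu=e_{\lambda+\mu-2}$, and those in iii) by definition.

Conversely, let $V$ be simple. Then $V'=V$, and $V$ is self--dual. Suppose first that there is a higher derivative vertex. Apply Lemma~\ref{sub} to $S=V$. The algebra $L(V)$ is nonzero, since otherwise all $R_a$, and hence all products, would vanish. Since $V'=V$, eq.~(\ref{LR}) gives $L(V)=L(V)^2$ and $L_{\kappa a}=L_a$. In particular, $L(V)$ is not nilpotent, so it acts nontrivially on some composition factor of $\bar S$. By Burnside's theorem, we obtain a surjection $L:V\to\Mat_N(\C)$. As $\kappa$ is bijective, $L(V_\lambda)$ depends only on the parity of $\lambda$. Lemma~\ref{CP} now gives a homomorphism onto a theory of type~A. It is injective because $V$ is simple, and Lemma~\ref{form} identifies the form.

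Suppose next that there is no higher derivative vertex. Then $\kappa=0$ in Proposition~\ref{JL}, so $V$ is a Poisson algebra. If the product $\circ$ vanishes, we are in case iii). Otherwise we are in case ii), by Lemma~\ref{Pois} in Appendix~B.
\qed

\rem No simple theory has finitely many fields. Indeed, a finite--dimensional $\mathfrak g$ in iii) would be semisimple. Its grading derivation would then be inner, and hence skew, whereas the form pairs degrees with sum~$-2$.

\rem Case iii) becomes explicit if $\dim V_\lambda$ grows at most polynomially. By Mathieu's theorem \cite{Ma}, a graded simple Lie algebra of such growth is finite--dimensional, the Witt algebra, an algebra of Cartan type, or a possibly twisted loop algebra. The first two are excluded because their derivations are inner. The third is excluded because its grading is bounded on exactly one side. Only the loop algebras remain.

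\subsection*{Appendix A}

{\em Proof} of Lemma~\ref{PDE}. By (\ref{sym}), the summand of (\ref{HC}) is invariant under $1\leftrightarrow2$ and under $3\leftrightarrow4$. So it suffices to sum over six permutations, which form three pairs related by the cycle $2\to3\to4$. Write $F_1=\sum_\omega F^\omega$, where
\[
 F^\omega=\sum_iC(v_1,v_2,e_{\omega,i})\,C(e^i_{-\omega},v_3,v_4)\,
 P_{12}^{\lambda_1+\lambda_2+\omega-1}P_{34}^{\lambda_3+\lambda_4-\omega-1}\,.
\]
Add the terms $(1234)$ and $(3412)$ of (\ref{HC}), changing $\omega$ to $-\omega$ in the latter. The result is $\sum_\omega c_\omega F^\omega$ with
\[
 c_\omega=(\lambda_1-\lambda_2)P_{34}+(\lambda_3-\lambda_4)P_{12}
 +\omega\,\frac{(\beta_1-\beta_2)P_{34}+(\beta_3-\beta_4)P_{12}}{\beta_1+\beta_2}\,.
\]
We have $P_{34}=P_{13}+P_{23}$, $\sum_j\beta_j=0$ and $\beta_1P_{23}-\beta_2P_{13}+\beta_3P_{12}=0$. Hence the fraction equals $P_{12}+P_{13}-P_{23}=-2Z$.

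On the other hand, $DP_{12}=-ZP_{12}$ and $DP_{34}=ZP_{34}$, so
\[
 DF^\omega=(\lambda_3+\lambda_4-\lambda_1-\lambda_2-2\omega)\,Z\,F^\omega\,.
\]
Together with (\ref{XYZ}), this gives $c_\omega F^\omega=(D+\ell)F^\omega$. The operator $D+\ell$ is invariant under the simultaneous cycles $2\to3\to4$ and $X\to Y\to Z$. Therefore the other two pairs give $(D+\ell)F_2$ and $(D+\ell)F_3$.
\qed

\subsection*{Appendix B}

\begin{lem}\label{Pois}
A simple theory with no higher derivative vertex and with $V\circ V\neq0$ is of type~B.
\end{lem}

\proof By Propositions~\ref{ideal} and~\ref{JL}, $V$ is a Poisson algebra, possibly without unit. We write $ab$ for $a\circ b$ and put $R_j=V_{j+2}$, so that $R_iR_j\subset R_{i+j}$. By a {\em word} we mean a composition, possibly empty, of derivations $[b,\cdot\,]$ with homogeneous~$b$.

We first show that not all elements are nilpotent, by an argument from the theory of differentially simple rings \cite{Po}. The ideal $\{a\mid Va=0\}$ is proper and hence zero. So, for a homogeneous $a\neq0$, the elements $u\,\delta(a)$, with $u\in V$ and $\delta$ a word, span a nonzero ideal. This ideal is $V$. Thus $a=\Pi a$ for a finite sum $\Pi=\sum_iu_i\delta_i$ in which the words have length at most some~$n$.

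By the Leibniz rule, each term of $\Pi^ka$ contains $k$ factors of the form $\delta(u_i)$, whose words have total length at most $kn$. At least $k/2$ of these words have length at most $2n$. The corresponding factors belong to a finite set that does not depend on $k$. If all elements were nilpotent, we would get $a=\Pi^ka=0$ for large $k$, which is false.

The nilradical of a $\Z$--graded commutative algebra is graded, and in characteristic zero it is stable under derivations. It is therefore a proper ideal of the theory, so it vanishes. Next, let $a\neq0$ be homogeneous and $ab=0$. For a derivation $\delta$ we get $a^2\delta(b)=0$, whence $(a\,\delta(b))^2=0$ and $a\,\delta(b)=0$. Thus the annihilator of $a$ is a proper ideal of the theory, and $a$ is not a zero divisor.

Consequently, the set of $j$ with $R_j\neq0$ is closed under addition. It is also stable under $j\mapsto-4-j$, since the form is nondegenerate. So it contains some $j\leq-2$, and then also $-4-3j>0$. Hence it is a subgroup $m\Z$. It contains $-4$, so $m\in\{1,2,4\}$.

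The finite--dimensional algebra $R_0$ has no zero divisors, so $R_0=\C e$ with $e^2=e$. As $e$ is not a zero divisor, it is the unit of $V$. Every nonzero $a\in R_j$ is invertible, because $aR_{-j}\neq0$. Therefore $V=\C[t,t^{-1}]$ with $t\in R_m$. The bracket is a derivation in each argument and $[t,t]=0$, so it vanishes. Finally, $\la a,b\ra=\la ab,e\ra$. Taking $e_\lambda=t^{(\lambda-2)/m}$ and $g=\la e_{-2},e_2\ra$, we obtain~(\ref{B}).
\qed

\end{document}
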